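# Counting ultrasolitons: exact multistability condition and subcritical power bounds from higher-order Kerr terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the stable fundamental solitons that a two-dimensional medium with higher-order Kerr terms supports at high power. For a generic polynomial response of any degree, their number equals the number of record maxima of the intensity-averaged refractive index. All other fundamental solitons of the same power are unstable. For the four-term model this corrects the known multistability condition, excludes ghost solitons, and rules out triple stability at high power. We also derive explicit conditions for the existence and nonexistence of solitons below the collapse threshold. Finally, we prove that the higher-order Kerr model of air, previously placed outside the multistable region, is bistable over an interval of powers.

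## Introduction

The higher-order Kerr (HOKE) coefficients reported for gases [1], and the account of filamentation built on them [2], drew attention to solitons in media whose refractive index is a polynomial in the intensity [3]. Novoa, Tommasini and Michinel [4] found numerically that four competing terms can produce two stable solitons of equal power, that is, multistability in the sense of Kaplan [5]. They called the more intense ones *ultrasolitons* and observed that these can exist below the collapse threshold. Their analytical condition for multistability is that a certain cubic has three real roots. They argued that the middle, *ghost* root carries no solitons, left triple stability open, and placed air outside the multistable region.

The closest rigorous results concern a single flat-top intensity. Lewin and Rota Nodari [6] obtained the stable high-power branch when the solution at each propagation constant is unique, and Maggi and Restrepo [7] treated droplets for double-well potentials. For one focusing and one defocusing power, Ricaud [8] proved monotonicity of the whole power curve, which excludes multistability in the planar cubic-quintic model. Multiplicity results for ground states or stable waves are available on the line [9] and on polygons [10].

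In this Letter we give the exact number of stable high-power solitons for a generic HOKE response of any order. We then turn to finite powers in the four-term model. There we bound the region of subcritical solitons from both sides, and show that bistability occurs far outside the region of Ref. [4], in particular for air. All the results are analytical.

## Mathematical model

In the units of Ref. [4], the field obeys

$$
i\partial_\eta\Psi+\tfrac12\Delta\Psi+F(|\Psi|^2)\Psi=0,\qquad x\in\mathbb R^2. \tag{1}
$$

Here $F$ is any real polynomial of degree $M$ with $F(0)=0$ and $F'(0)>0$. The *four-term model* is

$$
F(U)=U-U^2+f_6U^3-f_8U^4,\qquad f_6,f_8>0 .
$$

Define

$$
G(U)=\int_0^UF,\qquad h(U)=\frac{G(U)}U ,
$$

so that $h$ is the averaged index and $F=h+Uh'$. The power $N=\int|\Psi|^2$ and the energy $H=\int\left[\frac12|\nabla\Psi|^2-G(|\Psi|^2)\right]$ are conserved.

A *soliton* is a solution $\Psi=u(x)e^{i\omega\eta}$ with $u>0$ in $H^1$; in the notation of Ref. [4], $\omega=-\mu$. Solitons are counted up to translation and phase. Necessarily $\omega>0$. Otherwise $u$ would be positive, decaying and superharmonic outside a disc, which is impossible in the plane. By Ref. [11], $u$ is radial, $u'<0$ for $r>0$, and $u,u'$ decay exponentially. The profile solves

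$$
u''+\frac{u'}r+g(u)=0,\qquad g=P',\qquad P(u)=u^2\,[h(u^2)-\omega]. \tag{2}
$$

The function $e(r)=\frac12u'^2+P(u)$ satisfies

$$
e'=-\frac{u'^2}r,\qquad (r^2e)'=2rP(u). \tag{3}
$$

Hence $e$ decreases to zero, and $h(u(0)^2)>\omega$.

Let $L=-\Delta-g'(u)$ and $w=-u'$. Differentiating Eq. (2) gives $Lw=-w/r^2$. Thus, for compactly supported Lipschitz $\chi$,

$$
\langle L\chi w,\chi w\rangle=\int w^2\left(|\nabla\chi|^2-\frac{\chi^2}{r^2}\right)d^2x . \tag{4}
$$

Stability means orbital stability in $H^1$. We use two standard criteria.

**(S)** Suppose that $L$ has exactly one negative eigenvalue, that its kernel consists of the translation modes, and that $dN/d\omega>0$. Then the soliton is stable [12].

**(U)** Suppose that $\langle L\phi,\phi\rangle<0$ for some real $\phi\perp u$. Then the linearized flow has a positive eigenvalue [13], and the soliton is unstable [14].

## Exact condition for multistability

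Call $U_*>0$ a *record* if $h'(U_*)=0$ and $h\le h(U_*)$ on $[0,U_*]$. Call it *regular* if also $h''(U_*)<0$ and $h<h(U_*)$ on $[0,U_*)$. All records are regular unless $h'$ has a multiple root or two critical values of $h$ coincide. The record condition is analogous to the area condition for multi-well Dirichlet problems [15].

**Theorem 1.** *Suppose that all records are regular, and denote them by $U_1<\dots<U_m$. There is $N_0$ such that, for every $N>N_0$, Eq. (1) has exactly $m$ stable solitons of power $N$. As $N\to\infty$, the $j$-th of them satisfies $u(0)^2\to U_j$ and $\omega\uparrow h(U_j)$. Every other soliton of power $N$ is linearly and orbitally unstable.*

The proof is given in the next section. We first draw two consequences.

*Number of HOKE terms.* The polynomial $h'$ has degree $M-1$, and it has a further root between any two records. Hence $m\le M/2$. This bound is attained by

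$$
h'(U)=\frac12\Big(1-\frac Um\Big)\prod_{j=1}^{m-1}\Big[\Big(1-\frac Uj\Big)^2-\varepsilon\Big].
$$

At $\varepsilon=0$, $h$ is strictly increasing on $[0,m]$. For small $\varepsilon>0$ it therefore has $m$ nondegenerate maxima of increasing height. All roots of $h'$ are positive, so the coefficients of $F$ alternate in sign. Thus, for generic responses, $m$-fold stability at high power first occurs with $2m$ terms. Triple stability requires six.

*The four-term model.* Here

$$
h'(U)=\tfrac12-\tfrac23U+\tfrac34f_6U^2-\tfrac45f_8U^3 ,
$$

which is the cubic of Ref. [4]. Put

$$
\begin{aligned}
D&=18225f_6^3-5400f_6^2-77760f_6f_8+20480f_8+93312f_8^2,\\
T&=75f_6^3-320f_6f_8+768f_8^2 .
\end{aligned}
$$

The quantity $D$ is $-21600$ times the discriminant of $h'$. The condition of Ref. [4] is $D<0$.

**Corollary.** *At every sufficiently high power, the four-term model has exactly two stable solitons if*

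$$
D<0<T, \tag{5}
$$

*and exactly one if $D>0$ or $T<0$.*

*Proof.* All real roots of $h'$ are positive. If $D>0$, there is a single simple root, and it is a regular record.

If $D\le0$, denote the roots by $U_o\le U_g\le U_u$ and their mean by $\bar U=5f_6/(16f_8)$. Direct calculation gives

$$
h(U_u)-h(U_o)=\frac{f_8}{5}(U_u-U_o)^3(\bar U-U_g),
$$

$$
\frac{T}{1536f_8^2}=h'(\bar U)=\frac45f_8(\bar U-U_o)(\bar U-U_g)(U_u-\bar U).
$$

So $h(U_u)-h(U_o)$ has the sign of $T$. If $T<0$, then $U_o$ is simple and is the only record. If Eq. (5) holds, the records are $U_o$ and $U_u$, and both are regular. ∎

This settles all parameters except the two arcs on which $D\le0\le T$ and $DT=0$. The example $(f_6,f_8)=(0.3,0.02)$ of Ref. [4] satisfies Eq. (5). At $(0.3,0.028)$, however, $D\approx-0.51$ and $T\approx-0.061$. The cubic then has three real roots, but there is only one stable soliton at high power.

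## High-power stationary solutions. Proof of Theorem 1

We first locate all possible stable solitons. We then show that each record carries exactly one.

**Lemma 1.** *Let $u_n$ be solitons with powers $N_n\to\infty$, and suppose that $\langle L_n\phi,\phi\rangle\ge0$ for all real $\phi\perp u_n$. Along a subsequence, $u_n(0)^2\to U_*$ and $\omega_n\to h(U_*)$, where $U_*$ is a record.*

*Proof.* Put $a_n=u_n(0)$, and recall that $0<\omega_n<h(a_n^2)$. Suppose first that $a_n\to a\in(0,\infty)$. Along a subsequence, $\omega_n\to\omega$ and $u_n\to v$ locally in $C^2$. The limit $v$ is a bounded nonincreasing solution of Eq. (2).

We claim that $v$ is constant. If it is not, Eq. (3) gives $0<\int v'^2r^{-2}\,d^2x<\infty$. Apply Eq. (4) to $v$, with $\chi$ decreasing linearly from 1 to 0 on $R\le r\le2R$. On this annulus $|\nabla\chi|^2\le4/r^2$, so the gradient term tends to zero as $R\to\infty$. We obtain a compactly supported $\phi$ with

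$$
\lim_n\langle L_n\phi,\phi\rangle<0 .
$$

This is a planar instance of the instability result of Cabré and Capella [16].

Now put

$$
\phi_n=\phi-\epsilon_nu_n,\qquad \epsilon_n=\langle\phi,u_n\rangle/N_n=O(1/N_n).
$$

Then $\phi_n\perp u_n$. Since $L_nu_n=-4u_n^3F'(u_n^2)$, we have $|L_nu_n|\le Cu_n$. Consequently

$$
\langle L_n\phi_n,\phi_n\rangle=\langle L_n\phi,\phi\rangle+O(1/N_n)<0
$$

for large $n$. This contradicts the hypothesis and proves the claim.

Next suppose that $a_n\to0$ or $a_n\to\infty$. Let $\alpha U^\ell$ be the dominant term of $F$, with $\ell=1$ or $\ell=M$ respectively. Since $h(a_n^2)>0$, we have $\alpha>0$. The functions $u_n(x/a_n^\ell)/a_n$ solve Eq. (2) with responses converging to $\alpha U^\ell$. Along a subsequence, their propagation constants converge to some $\nu\le\alpha/(\ell+1)$. Their local limit has $v(0)=1$ and $g(1)=2(\alpha-\nu)>0$, so it is not constant. Their powers $a_n^{2\ell-2}N_n$ still diverge, and the same contradiction follows.

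We are left with $v\equiv a>0$, which requires $F(a^2)=\omega$. Equation (3) bounds $|u_n'|$ uniformly and gives

$$
e_n(0)=\int_0^\infty \frac{u_n'^2}r\,dr\le\int_0^R\frac{u_n'^2}r\,dr+\frac{Ca_n}R .
$$

For fixed $R$ the last integral tends to zero. Hence $e_n(0)\to0$.

We have $P_n\le e_n(0)$ on $[0,a_n]$, with equality at $a_n$. In the limit, $h\le\omega$ on $[0,a^2]$ and $h(a^2)=\omega$. Finally, $F=h+Uh'$ gives $h'(a^2)=0$. Thus $a^2$ is a record. ∎

The last two paragraphs do not use stability. They show that *any* sequence of solitons flattening to a positive constant does so at a record. In the four-term model with $D<0$, the root $U_g$ is a local minimum of $h$. Ghost solitons therefore do not exist.

Now fix a regular record $U_*=A^2$, and put $\omega_*=h(U_*)>0$. At $\omega=\omega_*$, the potential $P_*$ is negative on $(0,A)$ and satisfies

$$
P_*(A)=P_*'(A)=0,\qquad P_*''(A)=4A^4h''(U_*)<0,\qquad P_*''(0)=-2\omega_*<0 .
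$$

Choose small $\delta,\kappa>0$ such that $h\le\omega_*$ on $[0,(A+\delta)^2]$ and, for all $\omega$ near $\omega_*$,

$$
g'\le-\kappa\quad\text{on }[0,\delta]\cup[A-\delta,A+\delta]. \tag{6}
$$

Call a soliton *adjacent* to the record if $\omega$ is near $\omega_*$ and $|u(0)-A|\le\delta$. Since $h(u(0)^2)>\omega$, an adjacent soliton has $\omega<\omega_*$.

For such $\omega$, the function $g$ has a unique zero $b$ in $[A-\delta,A+\delta]$. There is also $\beta\in(A-\delta,b)$ such that $P<0$ on $(0,\beta)$ and $P>0$ on $(\beta,b]$. Both $\beta$ and $b$ tend to $A$ as $\omega\uparrow\omega_*$. An adjacent soliton has $g(u(0))>0$ and $P(u(0))>0$, so $\beta<u(0)<b$.

**Lemma 2.** *For each $\omega<\omega_*$ close to $\omega_*$, there is exactly one adjacent soliton.*

*Proof.* Replace $g$ by zero above $b$. The theorem of Berestycki, Gallouët and Kavian [17] gives a positive radial $H^1$ solution whenever $g$ is odd and Lipschitz, $g'(0)<0$, and $P$ is positive somewhere. These conditions hold for the odd extension of the truncated function. The solution has $u(0)<b$, since otherwise it would be constant. It also has $u(0)>\beta$ by Eq. (3). It is therefore an adjacent soliton.

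For uniqueness we adapt the separation method of Peletier and Serrin [18]. Suppose that $u_1\ne u_2$ are adjacent solitons with the same $\omega$. By Eq. (6) and the maximum principle, they cannot intersect at a level below $\delta$. We may thus assume $u_1>u_2$ for large $r$.

Let $r_i(v)$ be the inverse functions, and let $p_i(v)=|u_i'(r_i(v))|$. Let $(0,\bar v)$ be the maximal interval on which both inverses are defined and $r_1>r_2$. Put

$$
z=e_1-e_2=\tfrac12(p_1^2-p_2^2),
$$

evaluated at the common level $v$. By Eq. (3), $dz/dv=p_1/r_1-p_2/r_2$. On $(0,\bar v)$ it follows that

$$
\frac{d}{dv}(r_1^2z)<2r_1z\Big(\frac1{p_1+p_2}-\frac1{p_1}\Big).
$$

Thus $r_1^2z$ is strictly decreasing wherever it is nonnegative. Moreover, $r_1^2z\le r_1^2p_1^2/2\to0$ as $v\to0$. Hence $z<0$, that is $p_1<p_2$, throughout $(0,\bar v)$.

If $\bar v=\min_i u_i(0)$, then $r_2(\bar v)=0$. This forces $p_1(\bar v)=p_2(\bar v)=0$, so $u_1(0)=u_2(0)$ and the solitons coincide. The profiles must therefore intersect at a radius $\bar r>0$, at the level $\bar v$.

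If $\bar v\ge\beta$, both profiles take values in $[\beta,b]$ on the disc $r\le\bar r$ and agree on its boundary. Equation (6) and the maximum principle make them equal.

If $\bar v<\beta$, the second identity in Eq. (3) gives

$$
\bar r^2e_i(\bar r)=2\int_0^{\bar v}|P(v)|\,\frac{r_i(v)}{p_i(v)}\,dv .
$$

Since $r_1>r_2$ and $p_1<p_2$, this implies $z(\bar v)>0$, again a contradiction. ∎

**Lemma 3.** *For $\omega$ close to $\omega_*$, the adjacent soliton satisfies (S). Its power tends to infinity as $\omega\uparrow\omega_*$.*

*Proof.* Define $R$ by $u(R)=A/2$. As $\omega\uparrow\omega_*$ we have $u(0)\to A$. Hence $R\to\infty$, and $e\to0$ uniformly. It follows that $u(R+s)$ converges locally in $C^2$ to the kink $\theta$ defined by

$$
\theta'=-\sqrt{-2P_*(\theta)},\qquad\theta(0)=A/2 .
$$

This kink joins $A$ to $0$. By monotonicity of $u$, there is a fixed $S$ such that $-g'(u)\ge\kappa$ outside the layer $|r-R|\le S$. Comparison gives $u\le\delta e^{-\sqrt\kappa(r-R-S)}$ beyond the layer. Therefore $N$ is bounded above and below by constant multiples of $R^2$.

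*The radial gap.* Take any sequence $\omega\uparrow\omega_*$ and normalized radial eigenfunctions $\phi$ of $L$, with eigenvalues satisfying $\limsup\lambda\le0$. The eigenvalues are bounded below. Since $-g'(u)\ge\kappa$ outside the layer, the identity $\langle L\phi,\phi\rangle=\lambda$ forces a fixed fraction of $\|\phi\|_2^2$ into the layer.

Along a subsequence, $\sqrt R\,\phi(R+s)$ thus converges locally in $C^1$ to a nonzero $H^1(\mathbb R)$ eigenfunction of $-\partial_s^2-g_*'(\theta)$. Its eigenvalue is nonpositive. This operator has the positive zero mode $-\theta'$, so the limit is a nonzero multiple of $\theta'$.

Hence $\phi$ has no zero in the layer. It has none outside either, by the maximum principle, since $-g'(u)-\lambda>0$ there. So $\phi$ is the ground state of $L$.

The essential spectrum of $L$ starts at $2\omega$. We conclude that all of its radial spectrum, except the lowest eigenvalue $\lambda_1$, lies above a constant $c_1>0$. The same convergence shows that the normalized ground state $\phi_1$ satisfies

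$$
\langle\phi_1,u\rangle^2\ge c_2R,\qquad c_2>0 .
$$

*The lowest eigenvalue.* Equation (4) gives $\lambda_1<0$. For a lower bound, choose $\chi_1^2+\chi_2^2=1$ with $|\nabla\chi_i|\le C/R$. Let $\chi_1$ be supported in $r\le R/2$ and $\chi_2$ in $r\ge R/4$. For any $\phi$,

$$
\langle L\phi,\phi\rangle=\sum_i\langle L\chi_i\phi,\chi_i\phi\rangle-\sum_i\int|\nabla\chi_i|^2\phi^2 .
$$

The quadratic form is nonnegative on $\chi_1\phi$. By Eq. (4), on $\chi_2\phi$ it is at least $-16\|\phi\|_2^2/R^2$. Thus $-C/R^2\le\lambda_1<0$.

*Nonradial modes.* In the first angular harmonic, $w>0$ is a zero mode and hence the ground state. Higher harmonics are strictly positive. So $L$ has one negative eigenvalue, and its kernel consists of the translation modes.

*The slope.* The implicit function theorem in the radial sector, together with Lemma 2, shows that $u$ depends smoothly on $\omega$. Positivity persists by the maximum principle. Since $L\partial_\omega u=-2u$,

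$$
\frac{dN}{d\omega}=-4\langle u,L^{-1}u\rangle\ge\frac{4\langle\phi_1,u\rangle^2}{|\lambda_1|}-\frac{4N}{c_1}\ge c_3R^3-CR^2>0
$$

for large $R$, with $c_3>0$. ∎

By Lemmas 2 and 3, each record supplies exactly one adjacent soliton at every large power, and this soliton is stable. By Lemma 1, every other soliton of sufficiently large power satisfies (U). Theorem 1 follows. ∎

## Subcritical solitons. Bistability of air

We return to the four-term model, now at finite power. Let $Q>0$ be the Townes profile, $-\Delta Q+Q=Q^3$. The collapse threshold is $N_T=\frac12\int Q^2\approx5.85$, and the sharp Gagliardo–Nirenberg inequality [19] reads

$$
\int|\psi|^4\le\frac{N}{N_T}\int|\nabla\psi|^2 . \tag{7}
$$

A *stable family* is a nonempty set of solitons of one power, taken with their translations and phases, that is orbitally stable as a set. The medium is *bistable* at power $N$ if it has two such families at positive $H^1$ distance.

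Let $I(N)$ be the infimum of $H$ at power $N$. This function is continuous and nonincreasing. When $I(N)<0$, minimizing sequences are precompact up to translations [20]. The minimizers, called *ground states*, then form a stable family [21]. Testing with a broad multiple of $Q$ shows that $I(N)<0$ for all $N>N_T$.

**Theorem 2.** *Put $c=f_8/f_6^2$.*

*(a) If $c\ge135/512\approx0.264$, every soliton has $N>N_T$.*

*(b) If $c<675/3136\approx0.215$, there are stable families at all powers slightly below $N_T$. The medium is bistable at all powers slightly above $N_T$.*

*(c) If $c<5/16$ and $f_6^3\le16f_8^2$, the medium is bistable on an open interval of powers. If also $c>15/64$, there is a power at which two ground states exist, with peak intensities on opposite sides of $5f_6/(12f_8)$.*

For $f_6\ge1.35$, parts (b) and (c) together give bistability whenever $f_8<5f_6^2/16$.

For air, Ref. [4] gives $f_6=11.2$ and $f_8=34.1$. Then $c\approx0.272$ and $f_6^3<16f_8^2$, so part (a) and both statements of part (c) apply. **The HOKE model of air has no subcritical solitons, but it is bistable, and its ground state is not always unique.** Since $D>0$ for air, only one stable soliton remains at high power.

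The proof requires control of profiles that are not known explicitly. The following shape estimate provides it.

**Lemma 4.** *Let $u$ be a soliton of Eq. (1) with peak intensity $U_0$, and let $k\in\{2,3\}$. Suppose that*

$$
(k-2)F'-UF''\ge0\quad\text{on }[0,U_0].
$$

*Then $u^{1-k}$ is a convex function of $r^2$. Moreover, let $\Phi(U)=O(U^3)$ be a polynomial that changes sign once on $(0,U_0)$, from negative to positive. Then*

$$
\int_0^{U_0}\Phi(U)\,U^{-(k+1)/2}\,dU>0\quad\Longrightarrow\quad\int\Phi(u^2)\,d^2x>0 . \tag{8}
$$

*Proof.* Put $q=-u'/r>0$. Equation (2) becomes $rq'=g-2q$. Define

$$
Z=r^3u^{k+1}\,(q/u^k)'=r^2\left[u(g-2q)+kr^2q^2\right].
$$

Differentiation gives

$$
Z'=r^3q\left[(2k-1)g-ug'+2q\right]=r^3qu\,B,
$$

where, with $U=u^2$,

$$
B=4\left[(k-1)(F(U)-\omega)-UF'(U)\right]+\frac{2q}u .
$$

By hypothesis, the bracket in $B$ is nondecreasing in $U$, and hence nonincreasing in $r$. The function $Z$ vanishes at $r=0$ and at infinity.

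Suppose that $Z<0$ on some maximal interval. There $q/u^k$ decreases, so $q/u$ and $B$ decrease strictly. To become negative, $Z$ must have $B<0$ arbitrarily close to the left endpoint. Then $B<0$ on the whole interval, and $Z$ cannot return to zero. This contradiction proves $Z\ge0$.

Thus $q/u^k$ is nondecreasing in $r$, which is the stated convexity. Equivalently, $\varphi=u^k/q$ is a positive nondecreasing function of $U$. Since $dU=-2uq\,r\,dr$,

$$
\int\Phi(u^2)\,d^2x=\pi\int_0^{U_0}\Phi\,U^{-(k+1)/2}\varphi\,dU
\ge\pi\varphi(\hat U)\int_0^{U_0}\Phi\,U^{-(k+1)/2}\,dU ,
$$

where $\hat U$ is the point at which $\Phi$ changes sign. ∎

We also use the power-preserving scaling $u_\lambda(x)=\sqrt\lambda\,u(\sqrt\lambda\,x)$. With $U=u^2$,

$$
H(u_\lambda)=\frac\lambda2\int|\nabla u|^2-\int U\,h(\lambda U).
$$

For every soliton the first derivative vanishes at $\lambda=1$. For a ground state the second derivative is also nonnegative. Hence

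$$
\int|\nabla u|^2=2\int U^2h'(U)\quad\text{for every soliton}, \tag{9}
$$

$$
\int U^3h''(U)\le0\quad\text{for every ground state}. \tag{10}
$$

Finally, we recall the weak solitons just above threshold (compare Ref. [6]). The substitution $u=\sqrt\omega\,v(\sqrt{2\omega}\,x)$ gives

$$
-\Delta v+v=v^3-\omega v^5+O(\omega^2).
$$

The operator $L_0=-\Delta+1-3Q^2$ has one negative eigenvalue, and only translation modes in its kernel [22]. A smooth branch therefore starts from $v=Q$ and inherits these spectral properties. Using $L_0(Q+x\cdot\nabla Q)=-2Q$ and $L_0\partial_\omega v|_{\omega=0}=-Q^5$, we find

$$
N'(0)=\tfrac12\langle Q+x\cdot\nabla Q,Q^5\rangle=\tfrac13\int Q^6>0 .
$$

By (S), there is a stable *weak soliton* at every power slightly above $N_T$. Its peak intensity and energy tend to zero as $N\downarrow N_T$.

*Proof of (a).* We have

$$
2h'=1-U\left(\tfrac43-\tfrac32f_6U+\tfrac85f_8U^2\right).
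$$

For $c\ge135/512$, the bracket is nonnegative and has at most one zero. Equation (9) gives $\int|\nabla u|^2<\int u^4$, and Eq. (7) then gives $N>N_T$.

*Proof of (b).* As a trial function, take the soliton $u$ of the pure Kerr medium $F=U$ with peak intensity $U_0=45f_6/(56f_8)$. It has power $N_T$ and satisfies $\int|\nabla u|^2=\int u^4$. Its energy in the four-term medium is therefore $-\int\Phi(u^2)$, where

$$
\Phi=U^3\left(-\tfrac13+\tfrac14f_6U-\tfrac15f_8U^2\right).
$$

The bracket is concave and negative at zero. At $U_0$ it equals

$$
\gamma=-\frac13+\frac{225}{3136c}>0 .
$$

Moreover, $\int_0^{U_0}\Phi\,U^{-3/2}dU=\frac25\gamma\,U_0^{5/2}>0$. Lemma 4, applied with $F=U$ and $k=2$, gives $I(N_T)<0$.

By continuity, stable families of ground states exist slightly below $N_T$. Slightly above $N_T$, the ground states have energy at most $I(N_T)<0$, whereas the energy of the weak soliton tends to zero. These are two separate stable families.

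*Proof of (c).* From now on put $U_0=5f_6/(12f_8)$.

*Step 1: no ground state has peak intensity $U_0$.* Lemma 4 applies with $k=3$, because

$$
F'-UF''=1-3f_6U^2+8f_8U^3\ge1-\frac{f_6^3}{16f_8^2}\ge0 .
$$

The function $h''=-\frac23+\frac32f_6U-\frac{12}5f_8U^2$ is concave and negative at zero. Furthermore,

$$
h''(U_0)=-\frac23+\frac5{24c}>0,\qquad \int_0^{U_0}Uh''\,dU=\tfrac12U_0^2\,h''(U_0)>0 .
$$

For a soliton with peak $U_0$, Eq. (8) with $\Phi=U^3h''$ thus gives $\int U^3h''>0$. By Eq. (10), it is not a ground state.

*Step 2: high-power ground states have peaks above $U_0$.* The hypotheses imply $f_6>16/25$. On $[0,U_0]$ we therefore have

$$
h'\ge\tfrac12-\tfrac23U+\tfrac5{12}f_6U^2>0 .
$$

All records consequently lie above $U_0$. Ground states satisfy the second-variation hypothesis of Lemma 1, and that lemma proves the claim.

*Step 3: coexistence.* Let $\mathcal S_-$ and $\mathcal S_+$ be the sets of powers $N>N_T$ admitting a ground state with peak below and above $U_0$, respectively. By Step 1 they cover $(N_T,\infty)$. They are closed in this interval, by compactness of minimizing sequences and elliptic regularity. By Step 2, $\mathcal S_+$ is nonempty.

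If $\mathcal S_-$ is empty, the ground states and the weak soliton give bistability just above $N_T$. Otherwise, connectedness gives a power $N_c\in\mathcal S_-\cap\mathcal S_+$.

The second alternative holds when $c>15/64$. In that case $U^2/2-G\ge\varepsilon U^3$ for some $\varepsilon>0$. By Eq. (7), ground states satisfy

$$
0>H\ge\frac12\Big(1-\frac N{N_T}\Big)\int|\nabla u|^2+\varepsilon\int u^6 .
$$

Also $\int|\nabla u|^2\le2N\max h$. Thus $\int u^6\to0$ as $N\downarrow N_T$. Equation (3) bounds $|u'|$ uniformly, so $u(0)\to0$ and $\mathcal S_-$ is nonempty.

*Step 4: persistence near $N_c$.* The ground states at $N_c$ split into two sets, according to their peak. Each is compact up to translations, and they are at positive distance. Let $d$ be the $H^1$ distance to one of them, and fix $\rho>0$ smaller than their separation. Minimize $H$ at power $N$ under the constraint $d\le\rho$.

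Choose $\rho'>0$ much smaller than $\rho$. By compactness at $N_c$, when $N$ is close to $N_c$ every minimizing sequence eventually has $d<\rho'$. After translations and extraction, write it as $\psi+\zeta_n$, where

$$
\zeta_n\rightharpoonup0,\qquad d(\psi)\le\rho',\qquad\limsup\|\zeta_n\|_{H^1}\le2\rho' .
$$

The Brezis–Lieb lemma gives $H(\psi+\zeta_n)=H(\psi)+H(\zeta_n)+o(1)$. Since $G\le CU^2$ and $\zeta_n$ is small, Eq. (7) gives $H(\zeta_n)\ge\frac14\|\nabla\zeta_n\|_2^2$.

Suppose that $\psi$ had power less than $N$. A small spatial dilation would restore its power while keeping $d\le\rho$. This dilation leaves the gradient term unchanged and strictly lowers $H$, because $\int G(|\psi|^2)>0$. That contradicts the definition of the infimum. Hence $\psi$ has power $N$, and $\zeta_n\to0$ in $H^1$.

The minimizers therefore exist and lie strictly inside the constraint $d\le\rho$. Comparing $\psi$ with $|\psi|$ shows that they are solitons up to a constant phase. By the conservation argument of Ref. [21], they form a stable family. Applying this construction to both sets gives bistability for all $N$ near $N_c$. ∎

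## Conclusions

For a generic HOKE response, the stable high-power solitons correspond one to one to the record maxima of the averaged index. In the four-term model, Eq. (5) replaces the three-root condition of Ref. [4]. That condition is not sufficient for multistability at high power, and it is not necessary at finite power. Air provides an explicit example of the second failure. This last statement concerns Eq. (1) with the quoted coefficients, and does not bear on their experimental validity.

Some questions remain open. The power $N_0$ is not explicit, and we have not excluded triple stability of the four-term model below it or on the two exceptional arcs. Theorem 2 proves stability of families, rather than of each member separately. It also leaves the existence of subcritical solitons undecided for $675/3136\le c<135/512$, a band that contains the numerical example of Ref. [4].
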